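\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\gm}{\Gamma}
\newcommand{\del}{\partial}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\kk}{\mathbb K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ex}{\mathbf e}
\newcommand{\av}{\operatorname{av}}

\title{The ring structure on equivariant twisted $K$-theory\\
from a Toeplitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
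We give a short proof of the theorem of Tu and Xu that the equivariant twisted
$K$-theory of a $K$-oriented crossed module over a proper Lie groupoid is a
ring when the twisting $2$-cocycle is $2$-multiplicative. We write the product
as a convolution, in which the Haar integral is replaced by the boundary map of
a single Toeplitz extension. Associativity then follows from translation
invariance and from the anticommutation of two boundary maps. The proof uses
only the ordinary $K$-theory of $C^*$-algebras and the principal symbol exact
sequence. It needs no $KK$-theory, no Baum--Connes map and no functoriality of
Gysin maps.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Twisted equivariant $K$-theory owes much of its prominence to the theorem of
Freed--Hopkins--Teleman \cite{FHT}, which identifies it, for a compact Lie
group acting on itself by conjugation, with a Verlinde ring. On the $K$-theory
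side, the multiplication is a push-forward along the group law. Tu and Xu
\cite{TX} showed that a product of this kind exists for every $K$-oriented
crossed module over a proper Lie groupoid, provided that the twisting is
multiplicative in a suitable sense. In this paper we give a simpler proof of
their theorem.

Let $\gm\toto X$ be a Lie groupoid. A crossed module $N\to\gm$ consists of a
bundle of Lie groups $s:N\to X$, an action of $\gm$ on $N$ by automorphisms,
and an equivariant morphism $N\to\gm$ through which $N$ acts on itself by
conjugation. The basic example is the identity map of a Lie group. If $\gm$
acts on a manifold $M$, a \v Cech $2$-cocycle $c$ of $M\rtimes\gm$ with values
in the sheaf $\cS^1$ of circle-valued functions determines an $S^1$-central
extension. The $K$-theory of its reduced $C^*$-algebra is denoted by
$K^*_{c,\gm}(M)$ \cite{TXL}.

Let $N_k$ be the $k$-fold fibre product of $N$ over $X$. The \v Cech cochains
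of the groupoids $N_k\rtimes\gm$ carry two differentials: the \v Cech
differential $\del$, and the differential $\del'$ in the variable $k$ that
comes from the group law. A \emph{multiplicator} is a triple of cochains
\[
c\in\check C^2((N\rtimes\gm)_\bullet;\cS^1),\quad
b\in\check C^1((N_2\rtimes\gm)_\bullet;\cS^1),\quad
a\in\check C^0((N_3\rtimes\gm)_\bullet;\cS^1)
\]
with $\del c=0$, $\del'c=\del b$ and $\del'b=\del a$. The cocycle $c$ is then
called $2$-multiplicative. The theorem we prove is the following.

\begin{thmA}[Tu--Xu]
Let $N\to\gm$ be a crossed module over a proper Lie groupoid $\gm\toto X$.
Suppose that $s:N\to X$ is $\gm$-equivariantly $K$-oriented, and put
$d=\dim N-\dim X$. Every multiplicator $(c,b,a)$ determines a canonical
associative product
\[
K^{i+d}_{c,\gm}(N)\otimes K^{j+d}_{c,\gm}(N)\longrightarrow
K^{i+j+d}_{c,\gm}(N).
\]
Up to a sign depending only on the degrees, it is the external product,
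followed by the change of twisting given by $b$, followed by the Gysin map of
the multiplication $N_2\to N$.
\end{thmA}

Our starting point is that the convolution
$(u*v)(z)=\int u(x)v(x^{-1}z)\,dx$ of functions on a group is associative for
two reasons: the integral is left invariant, and the order of two integrations
can be exchanged. We construct an integral in twisted $K$-theory with the same
two properties. A suspension reduces everything to the case where $d$ is odd.

\begin{thmB}
Suppose that $d$ is odd. For every $\gm$-manifold $M$ and every $2$-cocycle
$\tau$ of $M\rtimes\gm$, there is a natural homomorphism
\[
{\textstyle\int}:K^i_{\pi^*\tau,\gm}(N\times_XM)\longrightarrow
K^{i+1}_{\tau,\gm}(M),
\]
where $\pi$ is the projection onto $M$. It is linear with respect to external
products and invariant under left translations. Two such integrations
anticommute.
\end{thmB}

The map $\int$ is the boundary map of the extension of $C_0(N)$ by Toeplitz
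operators along the fibres. It is invariant because translations act on that
extension. Fubini's rule holds because two consecutive arrows of an exact
sequence have composite zero. The twisting causes no extra work: we represent
classes by invariant compact operators on twisted fields of Hilbert spaces,
and these operators do not see the scalars $b$ and $a$.

Section 2 describes twisted $K$-theory in this way. Section 3 proves
Theorem B. In Section 4 we deduce associativity, and then check that the
product is the one defined in \cite{TX}.

Theorem A and the three-step recipe for the product are due to Tu and Xu.
Their proof replaces the cocycle by an equivariant gerbe, obtains the external
product through the Baum--Connes isomorphism and Le Gall's equivariant
$KK$-theory \cite{LG}, and derives associativity from the functoriality of
equivariant Gysin elements. Later work offers two other routes. For a compact
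group one can multiply in twisted $K$-homology, as in \cite{Mei} and the last
remark of \cite{TX}, and return to $K$-theory by Poincar\'e duality
\cite{TuPD,EM}. That duality rests in turn on the equivariant Kasparov product.
Alternatively, one can build push-forwards from Thom isomorphisms and
deformation groupoids, and establish their functoriality and their
compatibility with products by further deformations \cite{CRW,BCV,CK}. See
also \cite{FHTc} for compact Lie groups and \cite{GGU} for finite groups. The
saving in the present proof is that the composite of two push-forwards never
has to be computed. It is enough to know that they anticommute, and this is
formal.

The individual tools are known. Twisted Hilbert bundles are used in
\cite{AS,FHT,TXL}, and Proposition \ref{prop:cycles} is a version of the
description of twisted $K$-theory by invariant operators in \cite{TXL}. The
use of a Toeplitz extension as the fundamental class of an odd-dimensional
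Spin$^c$ manifold goes back to Baum--Douglas \cite{BD}. The anticommutation of
boundary maps is classical homological algebra, and an analogy between
$K$-orientations and measures is drawn in \cite{FHTc}. What is new here, to
our knowledge, is their combination into a proof of Theorem A.

\section{Preliminaries}

\subsection{Notations and standard facts}

Manifolds are Hausdorff and second countable. We fix a proper Lie groupoid
$\gm\toto X$ with a Haar system. Groupoids act on the right, and the momentum
map of a $\gm$-manifold is assumed to be a submersion. As in
\cite[\S4]{TX}, $N\toto X$ is a Lie groupoid, so $N$ is a $\gm$-manifold. We
abbreviate $K^i_{\tau,\gm}(M)$ to $K^i_\tau(M)$. Degrees are taken modulo $2$,
and $|u|$ is the degree of $u$. Cochains are written additively, with values
in $\rr/\zz$, and $\ex(r)=\exp(2\pi\sqrt{-1}\,r)$.

From $K$-theory we use the six-term exact sequence and its natural boundary
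map $\delta$, Bott periodicity, the fact that the inclusion of a full corner
induces an isomorphism, and the natural associative product
$K_i(B)\otimes K_j(B')\to K_{i+j}(B\otimes B')$. If $\xi$ is a class of the
quotient in an extension, and $\eta$ is a class of another algebra, then
\begin{equation}\label{eq:leibniz}
\delta(\xi\times\eta)=\delta\xi\times\eta,\qquad
\delta(\eta\times\xi)=(-1)^{|\eta|}\,\eta\times\delta\xi .
\end{equation}
See \cite[Chapter 4]{HR}. The algebras that we tensor are all of type I, hence
nuclear.

A $\gm$-algebra is a $C_0(X)$-algebra with a continuous action of $\gm$
\cite{LG}. We view it as an upper semicontinuous bundle of $C^*$-algebras over
$X$. The tensor product $\otimes_X$ over $C_0(X)$ is taken fibre by fibre, and
is exact in each variable \cite{Blan}.

\subsection{Invariant sections}

Let $G$ be a proper locally compact groupoid with a Haar system, and write
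$G_p=s^{-1}(p)$. For a $G$-algebra $B$, let $B^G$ be the $C^*$-algebra of
continuous invariant sections whose norm vanishes at infinity on the orbit
space. The average of a compactly supported section $f$ is
\[
\av(f)(p)=\int_{G_p}f(t(g))\cdot g\;dg .
\]
By properness, the integrand has compact support, locally uniformly in $p$.
Hence $\av(f)\in B^G$.

\begin{lem}\label{lem:av}
The averages are dense in $B^G$, and the functor $B\mapsto B^G$ is exact.
\end{lem}

\begin{proof}
The elements $T\in B^G$ whose support is compact modulo $G$ are dense. For
such a $T$, choose a compactly supported function $\kappa$ on the unit space
with $\av(\kappa)=1$ on the support of $T$. Then $T=\av(\kappa T)$.

If $I\subset B$ is an invariant ideal, compactly supported sections of $B/I$
lift to compactly supported sections of $B$. So $B^G\to(B/I)^G$ has dense
range, and is therefore onto. Its kernel is $I^G$.
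\end{proof}

\subsection{$2$-cocycles and twisted fields}

Let $\tau$ be a \v Cech $2$-cocycle of $M\rtimes\gm$, given on open covers of
the spaces of objects, arrows and composable pairs. Let $U$ be the disjoint
union of the cover of $M$, and let $G\toto U$ be the pull-back of
$M\rtimes\gm$. This groupoid is proper. The cocycle defines an $S^1$-central
extension $\widetilde G\to G$ with local sections $\sigma$ satisfying
\[
\sigma(g)\sigma(h)=\ex(\tau(g,h))\,\sigma(gh);
\]
see \cite{Tu}. We suppress the indices of the covers. If $L\to G$ is the
associated line bundle, then by definition $K^i_\tau(M)=K_i(C^*_r(G,L))$.

\begin{defn}
A \emph{$\tau$-field} is a continuous field $H$ of Hilbert spaces over $U$
with a continuous unitary action of $\widetilde G$, in which $S^1$ acts by
scalar multiplication. Equivalently, one is given the unitaries
$\rho(g):H_{t(g)}\to H_{s(g)}$ by which the $\sigma(g)$ act, subject to
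\begin{equation}\label{eq:rho}
\rho(h)\rho(g)=\ex(\tau(g,h))\,\rho(gh).
\end{equation}
The \emph{regular field} is $R_p=L^2(G_p,L)$, with the action by right
multiplication.
\end{defn}

Scalars act trivially by conjugation. So the field $\cK(H)$ of compact
operators descends to a $\gm$-equivariant field over $M$. Its sections
vanishing at infinity form a $\gm$-algebra $A(H)$. Put
\[
\kk(H)=A(H)^\gm=\cK(H)^G .
\]
Both expressions describe the invariant sections over $M$ that vanish at
infinity on $M/\gm$. Indeed, since $\gm$ is proper, a closed invariant subset
of $M$ is compact modulo $\gm$ exactly when it is proper over $X$ and its
image in $X$ is compact modulo $\gm$.

A \emph{cycle} is a pair $(H,\xi)$ consisting of a $\tau$-field $H$ and a class
$\xi\in K_i(\kk(H))$.

\begin{prop}\label{prop:cycles}
We have $\kk(R)=C^*_r(G,L)$. The group $K^i_\tau(M)$ is the set of cycles
modulo the equivalence relation generated by $(H,\xi)\sim(H',j_*\xi)$, where
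$j$ is a unitary isomorphism of $H$ onto a direct summand of $H'$. For each
$H$, the map $\xi\mapsto[H,\xi]$ is additive, and for $H=R$ it is the identity.
\end{prop}

\begin{proof}
For a compactly supported section $f$ of $H$, define
$T_f:R\to H$ by
\[
(T_f)_p\,\phi=\int_{G_p}f(t(g))\cdot\phi(g)\,dg ,
\]
where $\phi(g)\in L_g$ acts from $H_{t(g)}$ to $H_p$. By properness, the
kernel is continuous and has compact support, locally uniformly in $p$. Thus
$T_f$ is a continuous family of compact operators. It is invariant, and its
support is compact modulo $G$. The average of the rank one operator
$f\langle f',\cdot\,\rangle$ is $T_fT_{f'}^*$. A compactly supported section
of $\cK(H)$ is a uniform limit of finite sums of rank one operators supported
in a fixed compact set. So, by Lemma \ref{lem:av}, the operators $T_fT_{f'}^*$
span a dense subspace of $\kk(H)$.

This has two consequences. First, when $H=R$ it is enough to take
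$f,f'\in C_c(G,L)$, and then $T_f$ is left convolution by $f$. Hence $\kk(R)$
is the closure of $C_c(G,L)$ in the regular representations, which is
$C^*_r(G,L)$. Second, for every $H$, the corner $\kk(R)$ of $\kk(H\oplus R)$
is full.

Let $[H,\xi]\in K_i(\kk(R))$ be the unique class that has the same image as
$\xi$ in $K_i(\kk(H\oplus R))$. It is additive in $\xi$, and
$(H,\xi)\sim(R,[H,\xi])$ by construction. We have $[H',j_*\xi]=[H,\xi]$,
because $j\oplus1$ is the identity on $R$. Finally $[R,\xi]=\xi$, because the
two diagonal corner embeddings into a $2\times2$ matrix algebra agree in
$K$-theory.
\end{proof}

Continuous fields can be glued. So restriction to finer covers is an
equivalence between the categories of twisted fields, and it leaves $\kk(H)$
unchanged. The description by cycles is therefore independent of the covers,
and we refine them without comment.

\subsection{The external product and the map $\Phi_\beta$}

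By Proposition \ref{prop:cycles}, an operation on cycles that is compatible
with inclusions of direct summands defines an operation on $K$-groups.
Transport along an isomorphism of $\gm$-manifolds is one example. We need two
more.

Let $H$ be a $\tau$-field on $M$ and $H'$ a $\tau'$-field on $M'$. Their
tensor product $H\boxtimes H'$ is a $(p_1^*\tau+p_2^*\tau')$-field on
$M\times_XM'$, and $A(H\boxtimes H')=A(H)\otimes_XA(H')$. The pointwise tensor
product of sections is a homomorphism
$\kk(H)\otimes\kk(H')\to\kk(H\boxtimes H')$. Using it, we set
\[
[H,\xi]\times[H',\xi']=[H\boxtimes H',\xi\times\xi'] .
\]
This \emph{external product} is biadditive and associative, since the product
of ordinary $K$-theory is.

If $\beta$ is a $1$-cochain, replace $\rho$ by $\ex(-\beta)\rho$ in
\eqref{eq:rho}. This turns a $\tau$-field $H$ into a $(\tau-\del\beta)$-field
$H^\beta$, and $A(H^\beta)=A(H)$ as $\gm$-algebras. Set
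\[
\Phi_\beta:K^i_\tau(M)\to K^i_{\tau-\del\beta}(M),\qquad
\Phi_\beta[H,\xi]=[H^\beta,\xi].
\]

\begin{lem}\label{lem:phi}
We have $\Phi_\beta\Phi_{\beta'}=\Phi_{\beta+\beta'}$ and
$\Phi_\beta u\times\Phi_{\beta'}v=\Phi_{p_1^*\beta+p_2^*\beta'}(u\times v)$.
For every $0$-cochain $\alpha$, the map $\Phi_{\del\alpha}$ is the identity.
\end{lem}

\begin{proof}
The first two identities hold for cycles. For the third, multiplication by
$\ex(-\alpha)$ is an isomorphism $H\to H^{\del\alpha}$ that induces the
identity on $\kk(H)$.
\end{proof}

\section{The integration maps}

In this section $s:N\to X$ is a bundle of Lie groups of \emph{odd} dimension
$d$, on which $\gm$ acts by automorphisms. We assume that $s$ is equivariantly
$K$-oriented, that is, its vertical tangent bundle has an equivariant
Spin$^c$-structure.

\subsection{The Toeplitz extension}\label{sec:toeplitz}

Restrict the Spin$^c$-structure to the unit section. This gives an equivariant
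spinor bundle $S\to X$ for the bundle $\fn$ of Lie algebras. For
$\zeta\in\fn^*\setminus0$, let $q(\zeta)\in\operatorname{End}S$ be the
projection onto the positive eigenspace of the self-adjoint Clifford
multiplication by $\zeta$. We identify the vertical cotangent bundle of $N$
with $N\times_X\fn^*$ by left translations. Then $q$ is a symbol of order zero
on $N$, invariant under $\gm$ and under left translations.

Let $V_p=L^2(N_p)\otimes S_p$ for $p\in X$, where $L^2$ is formed with
half-densities. This is an untwisted $\gm$-equivariant field over $X$. Left
translation by $n\in N_p$ is a unitary $\lambda(n)$ of $V_p$.

Let $Y\to X$ be a smooth map. Consider the smooth families of classical
pseudodifferential operators of order zero on the fibres of
$N\times_XY\to Y$, with coefficients in $S$ and with compactly supported
kernel. Let $\Psi_Y$ be their closure in the supremum of the operator norms.
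The one analytic fact we need is that the principal symbol gives an exact
sequence
\begin{equation}\label{eq:symbol}
0\to C_0(Y,\cK(V))\to\Psi_Y\to C_0(\Sigma_Y,\operatorname{End}S)\to0,
\end{equation}
where $\Sigma_Y$ is the bundle of vertical cotangent rays. This holds for any
submersion; see \cite{CS} or \cite[\S3.1.3]{DS}.

The map $f\mapsto fq$ is an injective $*$-homomorphism from
$C_0(N\times_XY)$ to the algebra of symbols. Let $\cT_Y\subset\Psi_Y$ be the
preimage of its range, and put $\cT=\cT_X$. We obtain the \emph{Toeplitz
extension}
\begin{equation}\label{eq:toeplitz}
0\to A(V)\to\cT\to C_0(N)\to0 .
\end{equation}

\begin{lem}\label{lem:toeplitz}
We have $\cT\otimes_XC_0(Y)=\cT_Y$, and \eqref{eq:toeplitz} is an extension of
$\gm$-algebras. For a smooth map $h:Y\to N$ over $X$, conjugation by
$y\mapsto\lambda(h(y))$ preserves $\cT_Y$. On the quotient it induces the
automorphism given by $(x,y)\mapsto(h(y)x,y)$.
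\end{lem}

\begin{proof}
Pulling back families gives a morphism of extensions
$\cT\otimes_XC_0(Y)\to\cT_Y$. It is bijective on the ideals and on the
quotients, hence bijective. The sequence \eqref{eq:symbol} is natural under
smooth isomorphisms of families and of coefficient bundles, so those which
preserve $q$ act on the algebras $\cT_Y$. This applies to the translations by
$h$. It also applies, with $Y=\gm$, to the isomorphism $t^*N\cong s^*N$ given
by the action, and this yields the action of $\gm$ on $\cT$.
\end{proof}

\subsection{Construction of the integration maps}

Let $H$ be a $\tau$-field on a $\gm$-manifold $M$, and let
$\pi:N\times_XM\to M$ be the projection. Tensor \eqref{eq:toeplitz} with
$A(H)$ and take invariants. By Lemma \ref{lem:av} we get an exact sequence
\begin{equation}\label{eq:main}
0\to\kk(V\boxtimes H)\to(\cT\otimes_XA(H))^\gm\to\kk(\pi^*H)\to0 .
\end{equation}
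Denote its boundary map by $\delta_H$.

\begin{prop}
There is a unique homomorphism
$\int:K^i_{\pi^*\tau}(N\times_XM)\to K^{i+1}_\tau(M)$ such that, for every
$\tau$-field $H$,
\begin{equation}\label{eq:int}
{\textstyle\int}[\pi^*H,\xi]=[V\boxtimes H,\delta_H\xi].
\end{equation}
\end{prop}

\begin{proof}
The map $\pi$ identifies the source fibres of the two transformation
groupoids, so $\pi^*R$ is the regular field of $\pi^*\tau$. We may therefore
take \eqref{eq:int} with $H=R$ as the definition. For general $H$, the
inclusions $H\subset H\oplus R\supset R$ induce morphisms between the
extensions \eqref{eq:main}. Formula \eqref{eq:int} now follows from the
naturality of $\delta$.
\end{proof}

The integral was constructed from the $K$-orientation alone. It does not even
depend on the invariant metric underlying the Spin$^c$-structure: a path of
metrics leaves \eqref{eq:symbol} unchanged and moves $f\mapsto fq$ by a
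homotopy.

\subsection{Invariance and Fubini's rule}

When a fibre product has several factors, we write $\int_x$ for integration
over the factor $N$ with coordinate $x$, the other factors playing the role of
$M$. The following is the precise form of Theorem B.

\begin{them}\label{thm:int}
The integration maps have the following properties.
\begin{enumerate}
\item[(a)] They commute with isomorphisms of $M$, and
$\Phi_\beta\int=\int\Phi_{\pi^*\beta}$.
\item[(b)] For $w\in K^*_{\pi^*\tau}(N\times_XM)$ and $u\in K^*_{\tau'}(M')$,
\[
\textstyle(\int_xw)\times u=\int_x(w\times u),\qquad
u\times\int_xw=(-1)^{|u|}\int_x(u\times w).
\]
\item[(c)] If $h:M\to N$ is a smooth equivariant map and
$\theta(x,p)=(h(p)x,p)$, then $\int\theta_*=\int$.
\item[(d)] For every class $w$ on $N\times_XN\times_XM$ whose twisting is
pulled back from $M$,
\[
\textstyle\int_{x'}\int_xw=-\int_x\int_{x'}w .
\]
\end{enumerate}
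\end{them}

\begin{proof}
(a) The extension \eqref{eq:main} is natural in $(M,H)$, and it does not
change when $H$ is replaced by $H^\beta$.

(b) Let $u=[H',\eta]$. Pointwise tensor products define a morphism from the
extension \eqref{eq:main} for $H$, tensored with $\kk(H')$ on the right or on
the left, to the extension for $H\boxtimes H'$ or $H'\boxtimes H$
respectively. Apply \eqref{eq:leibniz} and the naturality of $\delta$.

(c) Since $h$ is equivariant and $\gm$ acts by automorphisms, the unitaries
$W_p=\lambda(h(p))\otimes1$ form an automorphism $W$ of the $\tau$-field
$V\boxtimes H$. By Lemma \ref{lem:toeplitz}, conjugation by $W$ is an
equivariant automorphism of $\cT\otimes_XA(H)=\cT_M\otimes_MA(H)$, and it
induces $\theta$ on the quotient. Hence $\delta_H\theta_*=W_*\delta_H$. By
Proposition \ref{prop:cycles}, $W_*$ does not change the class of a cycle.

(d) Write $I=A(V)$ and $Q=C_0(N)$, and drop the subscript of $\otimes_X$. Let
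$F$ be the exact functor $F(B)=(B\otimes A(R))^\gm$, where $R$ is the regular
field on $M$. Then $w$ is an element of $K_*F(Q\otimes Q)$. Let $\delta_1$ and
$\delta_2$ denote the boundary maps obtained from \eqref{eq:toeplitz} in the
first and in the second tensor factor. By \eqref{eq:int}, the two double
integrals are represented by
\[
\delta_2\delta_1w,\ \ \delta_1\delta_2w\ \in\
K_*F(I\otimes I)=K_*\kk(V\boxtimes V\boxtimes R).
\]
The order of the two copies of $V$ does not matter, since the flip is an
isomorphism of fields.

Let $J=I\otimes\cT+\cT\otimes I$. There are two exact sequences
\begin{gather*}
0\to J\to\cT\otimes\cT\to Q\otimes Q\to0,\\
0\to I\otimes I\to J\to(I\otimes Q)\oplus(Q\otimes I)\to0 .
\end{gather*}
They give maps
\[
K_*F(Q\otimes Q)\xrightarrow{\delta}K_*F(J)\to
K_*F(I\otimes Q)\oplus K_*F(Q\otimes I)\xrightarrow{\delta}K_*F(I\otimes I).
\]
The first sequence maps onto the extensions $\cT\otimes Q$ and $Q\otimes\cT$,
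so the first two arrows send $w$ to $(\delta_1w,\delta_2w)$. The second
sequence contains the extensions $I\otimes\cT$ and $\cT\otimes I$, so the last
arrow sends this pair to $\delta_2\delta_1w+\delta_1\delta_2w$. But the last
two arrows are consecutive in a six-term exact sequence. Hence this sum is
zero.
\end{proof}

\section{Ring structure on equivariant twisted $K$-theory}

In this section $N$ and $(c,b,a)$ are as in Theorem A. We use only that $N$ is
a $K$-oriented bundle of Lie groups on which $\gm$ acts by automorphisms. In
particular, its fibres need not be compact or connected.

\subsection{The product and its associativity}

Let $p_1,p_2,m:N_2\to N$ be the projections and the multiplication. Let
$p_{12},p_{23},m_{12},m_{23}:N_3\to N_2$ send $(x,y,z)$ to $(x,y)$, $(y,z)$,
$(xy,z)$ and $(x,yz)$ respectively. The equations of a multiplicator read
\begin{equation}\label{eq:mult}
p_1^*c+p_2^*c-\del b=m^*c,\qquad
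p_{23}^*b+m_{23}^*b=p_{12}^*b+m_{12}^*b+\del a .
\end{equation}

Suppose first that $d$ is odd. In the coordinates $(x;xy)$ on $N_2$, the map
$m$ is the projection that forgets $x$. Let $m_!$ be the corresponding
integral $\int_x$. In the same way, let $(m_{12})_!$ be $\int_x$ in the
coordinates $(x;xy,z)$ on $N_3$, and let $(m_{23})_!$ be $\int_y$ in the
coordinates $(y;x,yz)$.

\begin{defn}\label{def:product}
Let $u\in K^{i+d}_c(N)$ and $v\in K^{j+d}_c(N)$. If $d$ is odd, put
\[
u\star v=m_!\,\Phi_b(u\times v),\qquad u\cdot v=(-1)^i\,u\star v
\ \in K^{i+j+d}_c(N).
\]
If $d$ is even, apply this to the bundle of groups $\rr\times N$, with the
product orientation and the pull-back of $(c,b,a)$. Its twisted $C^*$-algebra
is the suspension of that of $N$, and we transport the product by the
isomorphism $K^{i+d+1}_c(\rr\times N)\cong K^{i+d}_c(N)$.
\end{defn}

\begin{them}\label{thm:main}
The product of Definition \ref{def:product} is biadditive and associative.
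\end{them}

\begin{proof}
Biadditivity is clear, and we may assume that $d$ is odd. Let $u,v,w$ have
degrees $i+1$, $j+1$, $k+1$. By Theorem \ref{thm:int}(a),(b) and Lemma
\ref{lem:phi},
\begin{align*}
(u\star v)\star w&=m_!\,(m_{12})_!\,
   \Phi_{p_{12}^*b+m_{12}^*b}(u\times v\times w),\\
u\star(v\star w)&=(-1)^{i+1}\,m_!\,(m_{23})_!\,
   \Phi_{p_{23}^*b+m_{23}^*b}(u\times v\times w).
\end{align*}
The two maps $\Phi$ are equal, by \eqref{eq:mult} and Lemma \ref{lem:phi}.

Now use the coordinates $(x,x',x'')=(x,xy,xyz)$ on $N_3$. The class to be
integrated has its twisting pulled back from the factor $x''$. By
Theorem \ref{thm:int}(a),
\[
\textstyle m_!\,(m_{12})_!=\int_{x'}\int_x .
\]
On the other hand, $(m_{23})_!$ is integration over $y$ with $x$ and $x''$
fixed. Since $x'=xy$ is a left translate of $y$, Theorem \ref{thm:int}(c) shows
that it is also integration over $x'$ with $x$ and $x''$ fixed. Thus
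\[
\textstyle m_!\,(m_{23})_!=\int_x\int_{x'} .
\]
Theorem \ref{thm:int}(d) gives $(u\star v)\star w=(-1)^i\,u\star(v\star w)$.
Consequently
\[
(u\cdot v)\cdot w=(-1)^{j}(u\star v)\star w
=(-1)^{i+j}\,u\star(v\star w)=u\cdot(v\cdot w).\qedhere
\]
\end{proof}

The dependence on the multiplicator is read off from the same formulas.

\begin{cor}\label{cor:change}
Let $(c',b',a')$ be a second multiplicator. Suppose that $c-c'=\del\beta$ and
$b-b'=\del'\beta+\del\alpha$ for some cochains $\beta$ and $\alpha$. Then
$\Phi_\beta:K^{*+d}_c(N)\to K^{*+d}_{c'}(N)$ is a ring isomorphism.
\end{cor}

\begin{proof}
We may assume that $d$ is odd. Then
\[
\Phi_\beta(u\star v)=m_!\,\Phi_{b+m^*\beta}(u\times v),\qquad
\Phi_\beta u\star\Phi_\beta v=m_!\,\Phi_{b'+p_1^*\beta+p_2^*\beta}(u\times v),
\]
and the two subscripts differ by $\del\alpha$.
\end{proof}

\subsection{Comparison with the definition of Tu and Xu}

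It remains to justify the last sentence of Theorem A. Nothing above depends on
this subsection. It involves $KK$-theory only because the definition in
\cite{TX} is phrased in that language. As there, $m$ is oriented by pulling
back the orientation of $s$ through the coordinates $(x;xy)$. For $s$ we take
the left invariant orientation that agrees with the given one along the unit
section.

\begin{prop}
Up to a sign depending only on the degrees, the product of Definition
\ref{def:product} is the product of \cite[\S4.7]{TX}.
\end{prop}

\begin{proof}
The algebra $A_c$ of \cite[\S4.3]{TX} is generated by the kernels
$k(g,h)\in L_{gh^{-1}}$ on the source fibres of $G$, so it is $A(R)$. The
Morita equivalences used there are the bimodules of compact operators between
twisted fields. The map $\Phi_b$ is transport along the isomorphism of central
extensions determined by $b$, which on fields is $H\mapsto H^b$. We compare the
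other two steps.

Let $B$ be a $\gm$-algebra. Give Kasparov cycles over $B^\gm$ the trivial
action of $\gm$, and then apply the multiplication map
$C_0(X)\otimes B^\gm\to B$. This defines
\[
\iota:K_*(B^\gm)\to K_*^{\rm top}(\gm;B)=\varinjlim KK^*_\gm(C_0(Y),B),
\]
where $Y$ runs over the closed invariant subsets of $X$ that are compact
modulo $\gm$; every class comes from the ideal of sections supported in some
$Y$. Passing to the trivial action respects Kasparov products \cite{LG}. So
$\iota$ takes our external product to the external Kasparov product.

By the definition of the assembly map, its composite with $\iota$ is induced
by the corner embedding $B^\gm\to B\rtimes_r\gm$, $T\mapsto\epsilon T$, where
$\epsilon$ is the projection given by a cutoff function. For $B=A(R)$ this
corner realizes the Morita equivalence between $C^*_r(G,L)$ and
$A_c\rtimes_r\gm$. Hence $\iota$ is the identification used in
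\cite[\S4.5]{TX}, and the external products agree.

Let $d$ be odd. By averaging, choose a $\gm$-invariant, properly supported,
self-adjoint family $D$ of order zero with symbol $2q-1$. The cycle $(V,D)$ is
the Gysin element $s_!\in KK^1_\gm(C_0(N),C_0(X))$ \cite{CS}. The algebra $\cT$
is generated by $A(V)$ and the operators $f(1+D)/2$, so \eqref{eq:toeplitz} is
the extension attached to this cycle. In the coordinates $(x;xy)$, the Gysin
map of $m$ is the Kasparov product with the descent of $s_!\otimes1_{A_c}$.
This is the boundary map of $(\cT\otimes_XA_c)\rtimes_r\gm$
\cite[\S19.5]{Bla}, and the corner embeddings intertwine it with $\delta_R$.

If $d$ is even, the Gysin element of $\rr\times N\to X$ is the external product
of $s_!$ with the Gysin element of $\rr$. The latter inverts the suspension
isomorphism, so we again obtain the Gysin map of $m$.
\end{proof}

\begin{rmk}
Two normalizations are left implicit in \cite{TX}. One is the sign for odd $d$.
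The other is that the orientation of $s$ should be invariant under
translations. This costs nothing, since we obtained an invariant orientation
from an arbitrary one, but it is needed. Take $N=\gm=\zz/2$ with the zero
multiplicator, and twist the Spin$^c$-structure at the point $1$ by the sign
character $\chi$. Orienting $m$ by this structure gives
$[x][y]=\chi^x[x+y]$. Then $([1][1])[0]=\chi[0]$, whereas $[1]([1][0])=[0]$.
\end{rmk}

\begin{rmk}
The applications in \cite{TX} use multiplicators obtained by transgressing a
$3$-cocycle of $\gm$. Theorem \ref{thm:main} and Corollary \ref{cor:change}
supply the $K$-theoretic input for them. We have not revisited the
transgression itself, which is a separate cohomological construction. Nor do we
treat the variant, mentioned in a remark there, for inertia orbifolds where
$N\to X$ is not a submersion.
\end{rmk}

\end{document}
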